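\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The edge connectivity threshold for circular $(2+\frac1k)$-flows in signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every positive integer $k$, we show that a $(4k+2)$-edge connected signed graph has circular flow number at most $2+\frac1k$ if and only if it is essentially $(2k+1)$-unbalanced. For every $k\ge2$, this fails for $(4k+1)$-edge connected signed graphs. This answers a question of Zhu for all $k\ge 2$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph, with loops and parallel edges allowed. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$. The graph is {\em $\lambda$-edge connected} if $|\delta(X)|\ge\lambda$ whenever $\emptyset\ne X\ne V$. A {\em signed graph} $(G,\sigma)$ is obtained by declaring each edge $e$ to be {\em positive} ($\sigma(e)=1$) or {\em negative} ($\sigma(e)=-1$). Ordinary graphs are the signed graphs without negative edges.

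An {\em orientation} of $(G,\sigma)$ directs the two halves of every edge. A positive edge points away from one end and towards the other. A negative edge points away from both ends or towards both ends. Given an orientation, a mapping $f:E\to\R$ is called a {\em circulation}. Its {\em boundary} $\partial f(v)$ at a vertex $v$ is the sum of $f$ over the half-edges at $v$ pointing away from $v$, minus the sum over those pointing towards $v$. A {\em circular $r$-flow} is a circulation with $\partial f=0$ and $1\le|f(e)|\le r-1$ for all $e$. The {\em circular flow number} $\Phi_c(G,\sigma)$ is the least $r\ge2$ for which such a flow exists, and is $\infty$ if there is no such $r$.

For ordinary graphs, the study of circular flows under connectivity assumptions has been guided by a conjecture of Jaeger \cite{Jaeger}, whose first case is Tutte's $3$-flow conjecture.
\begin{itemize}
\item {\bf Jaeger's conjecture}: Edge connectivity $4k$ guarantees a circular $(2+\frac1k)$-flow.
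\end{itemize}
Thomassen \cite{Thomassen} showed that a quadratic function of $k$ suffices, and Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} showed that $6k$ suffices. Han, Li, Wu and Zhang \cite{HLWZ} disproved the conjecture for $k\ge3$, and found $(4k+1)$-edge connected counterexamples for $k\ge5$. Recently Jafari \cite{Jafari} proved that $4k+2$ suffices. So the threshold for ordinary graphs is known when $k\ge5$. Naserasr \cite{Naserasr} gave another proof of Jafari's theorem, and lists the cases $k\le4$ as open. (He also treats mono-directed flows in signed graphs, which are a different notion from the flows considered here.)

For signed graphs, whose flows were introduced by Bouchet \cite{Bouchet}, a condition on the signs is needed as well. {\em Switching} at a vertex changes the signs of the non-loop edges incident to it. This does not affect $\Phi_c$. Signed graphs related by a sequence of switchings are {\em equivalent}. Let $\epsilon(G,\sigma)$ be the least number of negative edges in a signed graph equivalent to $(G,\sigma)$, and call $(G,\sigma)$ {\em balanced} if this number is $0$. Following Zhu \cite{Zhu}, we call $(G,\sigma)$ {\em essentially $(2k+1)$-unbalanced} if in no equivalent signed graph is the number of negative edges odd and smaller than $2k+1$.

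Zhu asked for the least integer $\psi(k)$ such that $\Phi_c(G,\sigma)\le2+\frac1k$ holds for all $\psi(k)$-edge connected, essentially $(2k+1)$-unbalanced signed graphs. He proved that $4k\le\psi(k)\le12k-1$. Wu, Ye, Zang and Zhang \cite{WYZZ} obtained $\psi(1)\le8$. Later work concerns {\em modulo $(2k+1)$-orientations}, in which out-degree and in-degree agree modulo $2k+1$ at each vertex. By a theorem of Cheng, Lu, Luo and Zhang \cite{CLLZ}, such an orientation of a $(2k+1)$-edge connected signed graph yields a circular $(2+\frac1k)$-flow. For essentially $(2k+1)$-unbalanced signed graphs, Lu, Miao, Tian and Zhang \cite{LMTZ} found such orientations at edge connectivity $12k-4$, and Jafari \cite{Jafari} found them at edge connectivity $4k+4$. Thus the best previous upper bound is $\psi(k)\le4k+4$, and to our knowledge no value of $\psi$ was known. We prove the following.

\begin{theorem}\label{main}
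Let $k\ge1$ be an integer and let $(G,\sigma)$ be $(4k+2)$-edge connected. Then $\Phi_c(G,\sigma)\le2+\frac1k$ if and only if $(G,\sigma)$ is essentially $(2k+1)$-unbalanced.
\end{theorem}

\begin{theorem}\label{sharp}
For every integer $k\ge2$, there is a $(4k+1)$-edge connected, essentially $(2k+1)$-unbalanced signed graph on $8k$ vertices whose circular flow number is greater than $2+\frac1k$.
\end{theorem}

\begin{cor}
$\psi(k)=4k+2$ for every $k\ge2$.
\end{cor}

In the remaining case we obtain $\psi(1)\in\{5,6\}$, and $\psi(1)=5$ would imply the $3$-flow conjecture. Theorem \ref{main} comes from a statement about every edge connectivity $\lambda\ge4$. Its case $\lambda=4$ is known from the work of Raspaud and Zhu \cite{RZ}.

\begin{theorem}\label{general}
Let $\lambda\ge4$ be an integer and let $(G,\sigma)$ be $\lambda$-edge connected. Then
\[
\Phi_c(G,\sigma)\le2+\frac4{\lambda-2}
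\]
if and only if $\epsilon(G,\sigma)$ is even or $\epsilon(G,\sigma)\ge\lambda/2$.
\end{theorem}

For every even $\lambda$ this bound is attained, by signed graphs with $\epsilon(G,\sigma)$ arbitrarily large (Theorem \ref{attained}).

The upper bound uses the approximation lemma of Jafari \cite{Jafari}, which rests on a method of Alon, Buci\'c and Davies. As in Jafari's treatment of signed graphs, this is followed by a rounding step from matching theory. The difference is that we do not construct a modulo $(2k+1)$-orientation. We round only to find the directions of the flow, and for this $4$-edge connectivity is enough. The examples for Theorem \ref{sharp} are built from $K_{4k}$ with a few added edges, an idea taken from \cite{HLWZ}. Negative edges allow us to combine just two such blocks by a parity argument, which works for all $k\ge2$.

\section{Small circulations and orientations}

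Reversing an edge and negating its value leaves the boundary unchanged. So we fix an orientation of $(G,\sigma)$ in which every negative edge points away from its ends. Let $\chi_v\in\R^V$ be the unit vector of $v$. Put $a_e=\chi_u-\chi_v$ if $e$ is a positive edge directed from $u$ to $v$, and $a_e=\chi_u+\chi_v$ if $e=uv$ is negative. Then
\[
\partial f=\sum_{e\in E}f(e)a_e .
\]
Every other orientation is described by a mapping $s:E\to\{1,-1\}$, with value $-1$ on the reversed edges. For a real function $y$ and a subset $X$ of its domain, we write $y(X)=\sum_{x\in X}y(x)$. If $N$ is the set of negative edges, then
\begin{equation}\label{total}
\partial f(V)=2f(N).
\end{equation}

For $F\subseteq E$, let $\rho(F)$ be the rank over $\R$ of $\{a_e:e\in F\}$. Let $c(F)$ be the number of balanced components of the signed subgraph $(V,F)$. A vector $y$ is orthogonal to all $a_e$ with $e\in F$ exactly when $y(u)=\sigma(e)y(v)$ for all $e=uv\in F$. The solutions on a component form a line if the component is balanced, and vanish otherwise. This gives the standard formula
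\begin{equation}\label{rank}
\rho(F)=|V|-c(F).
\end{equation}

Our first lemma is the approximation lemma of \cite{Jafari}, stated in terms of boundaries. For completeness we include a proof, which is a linear algebra form of the energy argument given for graphs in \cite{Naserasr}.

\begin{lemma}\label{approx}
Let $\lambda$ be a positive integer, and suppose $P\subseteq E$ satisfies
\begin{equation}\label{packing}
2|P\setminus F|\ge\lambda\bigl(\rho(P)-\rho(F)\bigr)\qquad\text{for all }F\subseteq P.
\end{equation}
Let $U$ be the real span of $\{a_e:e\in P\}$. For every $b\in U$, there are $h:E\to[-\frac2\lambda,\frac2\lambda]$ and $p:E\to\Z$ such that $\partial h=b+2\partial p$.
\end{lemma}

\begin{proof}
We may assume $U\ne\{0\}$. Edmonds' base packing theorem \cite{Edmonds} says that a matroid with ground set $S$ and rank function $\rho$ has $\lambda$ disjoint bases if and only if $|S\setminus T|\ge\lambda(\rho(S)-\rho(T))$ for all $T\subseteq S$. By (\ref{packing}), it applies to the family consisting of two copies of each $a_e$, $e\in P$. So there are sets $B_1,\dots,B_\lambda\subseteq P$, each indexing a basis of $U$, such that each edge lies in at most two of them.

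For $\theta\in[0,\infty)^P$, put $w_e=\exp(-\theta(e))$ and
\[
L_\theta=\sum_{e\in P}w_e\,a_ea_e^{T},
\]
regarded as a positive definite operator on $U$. By the Cauchy--Binet formula there is a constant $K$, independent of $\theta$, such that $\log\det L_\theta\ge K-\theta(B_i)$ for every $i$. Averaging over $i$ gives $\log\det L_\theta\ge K-\frac2\lambda\theta(P)$.

Fix $\eta>0$. The function
\[
\theta\mapsto\log\det L_\theta+\Bigl(\frac2\lambda+\eta\Bigr)\theta(P)
\]
is at least $K+\eta\,\theta(P)$, so it attains a minimum on $[0,\infty)^P$. Fix a minimizing $\theta$ and write $L=L_\theta$. All partial derivatives at this point are non-negative, that is,
\begin{equation}\label{leverage}
w_e\langle a_e,L^{-1}a_e\rangle\le\frac2\lambda+\eta\qquad(e\in P).
\end{equation}

Let $\Lambda\subseteq\Z^V$ be the group generated by $\{a_e:e\in P\}$. Choose $y\in b+2\Lambda$ with $\langle y,L^{-1}y\rangle$ minimum. Comparing $y$ with $y+2a_e$ and $y-2a_e$ gives
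\begin{equation}\label{closest}
|\langle a_e,L^{-1}y\rangle|\le\langle a_e,L^{-1}a_e\rangle\qquad(e\in P).
\end{equation}
Define $h_\eta(e)=w_e\langle a_e,L^{-1}y\rangle$ for $e\in P$, and $h_\eta(e)=0$ otherwise. Then $\partial h_\eta=LL^{-1}y=y\in b+2\Lambda$. By (\ref{leverage}) and (\ref{closest}), $|h_\eta(e)|\le\frac2\lambda+\eta$ for all $e$. Since $b+2\Lambda$ is closed, any limit point $h$ of $h_\eta$ as $\eta\to0$ has the required properties.
\end{proof}

\begin{lemma}\label{odd}
Let $(G,\sigma)$ be $\lambda$-edge connected, with exactly $\epsilon=\epsilon(G,\sigma)$ negative edges. Suppose $\epsilon$ is even or $\epsilon\ge\lambda/2$. Then there are circulations $h$ and $g$ with $\partial h=\partial g$ such that, for every edge $e$, $|h(e)|\le\frac2\lambda$ and $g(e)$ is an odd integer.
\end{lemma}

\begin{proof}
It suffices to find a set $P$ satisfying (\ref{packing}) and a mapping $s_0:E\to\{1,-1\}$ with $\partial s_0$ in the span of $\{a_e:e\in P\}$. We can then apply Lemma \ref{approx} with $b=\partial s_0$ and take $g=s_0+2p$.

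Suppose first that $\epsilon\ge\lambda/2$. Take $P=E$ and any $s_0$. By (\ref{rank}), $\rho(E)-\rho(F)\le c(F)$. So it is enough to show that $2|E\setminus F|\ge\lambda c(F)$ for all $F\subseteq E$.
\begin{itemize}
\item If $(V,F)$ is disconnected, then at least $\lambda$ edges of $E\setminus F$ leave each component, and each edge leaves at most two components.
\item If $(V,F)$ is connected and balanced, then $c(F)=1$ and some sequence of switchings makes all edges of $F$ positive. Hence $|E\setminus F|\ge\epsilon\ge\lambda/2$.
\item If $(V,F)$ is connected and not balanced, then $c(F)=0$.
\end{itemize}
The inequality holds in each case.

Suppose now that $\epsilon<\lambda/2$, so that $\epsilon$ is even. Let $P$ be the set of positive edges. The graph $(V,P)$ is connected, so $\{a_e:e\in P\}$ spans the space $\{y:y(V)=0\}$. Choose $s_0$ with $s_0(N)=0$. By (\ref{total}), $\partial s_0$ lies in this space. For $F\subseteq P$, all components of $(V,F)$ are balanced, and $\rho(P)-\rho(F)=c(F)-1$. If $c(F)=1$, then (\ref{packing}) is trivial. Otherwise at least $\lambda c(F)/2$ edges of $G$ join distinct components, and at most $\epsilon$ of them are negative. Therefore
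\[
2|P\setminus F|\ge\lambda c(F)-2\epsilon\ge\lambda\bigl(c(F)-1\bigr).\qedhere
\]
\end{proof}

Next we replace the odd values of $g$ by $\pm1$. We use the theorem of Edmonds and Johnson on bidirected graphs, in the case of unit capacities (see also \cite[Chapter 36]{Schrijver}).

\begin{theorem}[\cite{EJ}]\label{EJ}
Let $b:V\to\Z$. The convex hull of $\{x\in\{0,1\}^E:\partial x=b\}$ consists of those $x\in[0,1]^E$ which satisfy $\partial x=b$ and
\begin{equation}\label{blossom}
\sum_{e\in\delta(X)\setminus F}x(e)+\sum_{e\in F}\bigl(1-x(e)\bigr)\ge1
\end{equation}
for all $X\subseteq V$ and $F\subseteq\delta(X)$ with $b(X)+|F|$ odd.
\end{theorem}

\begin{lemma}\label{round}
Let $(G,\sigma)$ be $4$-edge connected. Suppose $\partial h=\partial g$, where $|h(e)|\le\frac12$ and $g(e)$ is an odd integer for every edge $e$. Then there is a mapping $s:E\to\{1,-1\}$ with $\partial s=\partial h$.
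\end{lemma}

\begin{proof}
Let $x=(1+h)/2$ and $b=\partial x$. Then $b$ is also the boundary of the integer circulation $(1+g)/2$. So $b$ is integer valued, and $b(V)$ is even by (\ref{total}). Hence no inequality (\ref{blossom}) arises from $X=V$ or $X=\emptyset$. For any other $X$, the left side of (\ref{blossom}) has at least four terms. Each term is at least $\frac14$, because $\frac14\le x(e)\le\frac34$.

By Theorem \ref{EJ}, $x$ lies in the convex hull, which is therefore non-empty. Take $x'\in\{0,1\}^E$ with $\partial x'=b$, and let $s=2x'-1$. Then $\partial s=\partial(2x-1)=\partial h$.
\end{proof}

\section{Circular flow number}

A circular flow can be written as an orientation plus a small correction. We record this in a form that serves for both upper and lower bounds.

\begin{lemma}\label{criterion}
Let $0<\mu<1$. Then $\Phi_c(G,\sigma)\le\frac2{1-\mu}$ if and only if there are $s:E\to\{1,-1\}$ and $h:E\to[-\mu,\mu]$ with $\partial s=\partial h$.
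\end{lemma}

\begin{proof}
Let $r=\frac2{1-\mu}$, so that $r-1=\frac{1+\mu}{1-\mu}$. Given $s$ and $h$, the circulation $(s-h)/(1-\mu)$ is a circular $r$-flow. Conversely, given a circular $r$-flow $f$, let $s(e)$ be the sign of $f(e)$ and let $h=s-(1-\mu)f$.
\end{proof}

The next lemma is the necessary condition observed in \cite{Zhu}.

\begin{lemma}\label{necessary}
Let $0<\mu<1$. If $\Phi_c(G,\sigma)\le\frac2{1-\mu}$ and the number $|N|$ of negative edges is odd, then $|N|\ge1/\mu$.
\end{lemma}

\begin{proof}
Take $s$ and $h$ from Lemma \ref{criterion}. By (\ref{total}), $h(N)=s(N)$, and this is an odd integer. So $1\le|h(N)|\le\mu|N|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
After switching, we may assume that there are exactly $\epsilon=\epsilon(G,\sigma)$ negative edges. Let $\mu=2/\lambda$. Then $\mu\le\frac12$ and $\frac2{1-\mu}=2+\frac4{\lambda-2}$. The condition on $\epsilon$ is necessary by Lemma \ref{necessary}.

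Suppose the condition holds. Lemma \ref{odd} gives $h:E\to[-\mu,\mu]$ with the same boundary as a circulation with odd integer values. Lemma \ref{round} gives $s:E\to\{1,-1\}$ with $\partial s=\partial h$. The bound now follows from Lemma \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $(G,\sigma)$ is essentially $(2k+1)$-unbalanced, then $\epsilon(G,\sigma)$ is even or at least $2k+1$. Theorem \ref{general} with $\lambda=4k+2$ gives $\Phi_c(G,\sigma)\le2+\frac1k$. For the converse, apply Lemma \ref{necessary} with $\mu=\frac1{2k+1}$ to each signed graph equivalent to $(G,\sigma)$.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $k\ge2$ and $m=2k+1$. Let $H$ be obtained from $K_{4k}$ by adding $2k-1$ new edges that form a cycle on $2k-1$ of the vertices. Let $S$ be the set of the other $m$ vertices. Take disjoint copies $H_1,H_2$ of $H$, with vertex sets $V_1,V_2$ and with all edges positive. For each vertex of $S$, join its two copies by one positive edge and one negative edge. We call these $2m$ edges {\em links}. The resulting signed graph $(G,\sigma)$ is $(4k+1)$-regular and has $8k$ vertices.

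After any switchings, each of the $m$ pairs of parallel links still contains a negative edge. So $(G,\sigma)$ is essentially $(2k+1)$-unbalanced.

\begin{claim}
$G$ is $(4k+1)$-edge connected.
\end{claim}

\begin{proof}
The cut between $V_1$ and $V_2$ has $4k+2$ edges. A cut that splits both $V_1$ and $V_2$ has at least $2(4k-1)\ge4k+1$ edges. By symmetry, it remains to consider $\delta(X)$ with $\emptyset\ne X\subsetneq V_1$. If $|X|=1$, it has $4k+1$ edges. If $2\le|X|\le4k-2$, it contains at least $2(4k-2)\ge4k+1$ edges of the complete graph. If $|X|=4k-1$, it contains $4k-1$ edges of the complete graph and at least $4k$ links.
\end{proof}

\begin{claim}
$\Phi_c(G,\sigma)>2+\frac1k$.
\end{claim}

\begin{proof}
Suppose not. Direct the positive links from $V_1$ to $V_2$, and take $s$ and $h$ from Lemma \ref{criterion} with $\mu=1/m$. Put $z=\partial s$ and $x=mh$. Then
\[
\partial x=mz,\qquad |x(e)|\le1\quad(e\in E).
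\]
Every degree is $4k+1$, so $z(v)$ is odd and $m|z(v)|\le4k+1<2m$. Hence $z(v)=\pm1$ for every vertex $v$. In particular, $z(V_1)$ is even.

Let $M$ and $N$ be the sets of positive and negative links, respectively. By (\ref{total}), $x(N)=m\,s(N)$. Since $|N|=m$ is odd, $x(N)$ is an odd multiple of $m$. Summing $\partial x$ over $V_1$ gives
\[
x(M)+x(N)=m\,z(V_1),
\]
so $x(M)$ is an odd multiple of $m$ as well. Each of $M$ and $N$ has only $m$ edges. Therefore $x$ takes a constant value $\alpha\in\{1,-1\}$ on $M$ and a constant value $\beta\in\{1,-1\}$ on $N$.

Each pair of parallel links contributes $\beta+\alpha$ to $\partial x$ at its end in $V_1$, and $\beta-\alpha$ at its end in $V_2$. One of these two numbers is $0$. So for some $i\in\{1,2\}$, the restriction of $x$ to the ordinary graph $H_i$ has boundary $mz(v)$ at every $v\in V_i$. It follows that $z(V_i)=0$, so the set $X=\{v\in V_i:z(v)=1\}$ has $2k$ vertices. The net value of $x$ leaving $X$ in $H_i$ is
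\[
m|X|=4k^2+2k .
\]
But at most $(2k)^2+(2k-1)$ edges of $H_i$ leave $X$, and each carries at most $1$. This is a contradiction.
\end{proof}

The two claims prove Theorem \ref{sharp}.
\end{proof}

For ordinary $(4k+2)$-edge connected graphs, the circular flow number is strictly less than $2+\frac1k$ \cite{Jafari}. For signed graphs equality can hold. The reason is a parity obstruction familiar from the study of signed eulerian graphs (cf.\ \cite{MS}).

\begin{theorem}\label{attained}
Let $\lambda\ge4$ be even and let $n\ge\lambda/2$ be odd. There is a $\lambda$-regular, $\lambda$-edge connected signed graph with $\epsilon(G,\sigma)=n$ and $\Phi_c(G,\sigma)=2+\frac4{\lambda-2}$.
\end{theorem}

\begin{proof}
Replace each edge of a cycle of length $n$ by $\lambda/2$ parallel edges, exactly one of which is negative. The graph is $\lambda$-regular and $\lambda$-edge connected. Each parallel class contains both signs after any switchings, so $\epsilon(G,\sigma)=n$. Theorem \ref{general} gives the upper bound on $\Phi_c$.

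For the lower bound, let $\mu$, $s$ and $h$ be as in Lemma \ref{criterion}. All values of $\partial s$ are even, and $\partial s(V)=2s(N)\ne0$ because $n$ is odd. So some vertex $v$ satisfies
\[
2\le|\partial s(v)|=|\partial h(v)|\le\lambda\mu .
\]
Thus $\mu\ge2/\lambda$, as required.
\end{proof}

With $\lambda=4$, these signed graphs have no odd cuts, have $\epsilon(G,\sigma)$ arbitrarily large, and have circular flow number $4$. So edge connectivity cannot be weakened to odd edge connectivity in Theorem \ref{main}. They also show that $\psi(1)\ge5$.

\bigskip
Two questions are not settled here. The first is whether $\psi(1)$ is $5$ or $6$. Kochol \cite{Kochol} reduced the $3$-flow conjecture to $5$-edge connected graphs, so the value $5$ would prove that conjecture.

The second concerns integer values. The flows given by Theorem \ref{main} are real valued, and in a signed graph a circular $(2+\frac1k)$-flow need not yield a modulo $(2k+1)$-orientation. For $k\ge2$, Theorem \ref{sharp} and the results of \cite{CLLZ,Jafari} show that the threshold for such orientations lies between $4k+2$ and $4k+4$. We do not know whether it also equals $4k+2$.

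\end{document}
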